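\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mu}{\mathcal{M}_{\rm ul}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Solvability of Fractional Parabolic Equations\\ with an Arbitrary Monotone Source}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For every continuous nondecreasing nonlinearity and every uniformly locally finite initial measure, we give a criterion for the local-in-time solvability of the fractional semilinear heat equation. It determines the solvable multiples of the measure up to a factor depending only on the dimension and the order of the equation, and it determines the threshold exactly for rapidly varying nonlinearities. No convexity or growth condition is needed. We deduce a single formula for the optimal singularity of the initial data, and we identify its sharp coefficient for regularly varying nonlinearities.
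\end{abstract}

\section{Introduction}
This paper concerns nonnegative solutions of the Cauchy problem
\begin{equation}\tag{P}
\left\{\begin{array}{ll}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=F(u),\quad & x\in\R^N,\ t>0,\\[3pt]
u(0)=\mu & \mbox{in }\R^N,
\end{array}\right.
\end{equation}
where $N\ge1$, $0<\theta\le2$, and $\mu$ is a nonnegative Radon measure. We ask for which pairs $(F,\mu)$ a local-in-time solution exists. Our only standing assumption is
\begin{itemize}
\item[(M)] $F:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing.
\end{itemize}
Thus $F$ may grow at any speed, and it may alternate between flat and arbitrarily steep pieces.

We set $p_\theta:=1+\theta/N$ and $Q_T:=\R^N\times(0,T)$. The open ball of centre $x$ and radius $r$ is $B(x,r)$, Lebesgue measure is $|\cdot|$, and $b_N:=|B(0,1)|$. All measures are nonnegative. We write $\|\mu\|$ for the total mass of $\mu$, $\mu_E$ for its restriction to $E$, and $\Mu$ for the set of measures with $\sup_z\mu(B(z,1))<\infty$. The solution of the linear problem with datum $\mu$ is $S\mu(x,t)=[S(t)\mu](x)$. A double integral with no domain is taken over $Q_\infty$ with respect to $dx\,dt$.

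\subsection{Background}
For $F(\tau)=\tau^p$, the strongest isolated singularity compatible with local solvability is known, up to a constant factor, from the work of Baras and Pierre \cite{BP} and of Hisa and Ishige \cite{HI}. Fujishima, Hisa, Ishige, and Laister \cite[Theorem~1.1]{FHIL} extended this to locally Lipschitz $F$ with
\begin{equation}\label{eq:plog}
F(\tau)\asymp\tau^p(\log\tau)^q\quad\mbox{as }\tau\to\infty,\qquad p>1,\ q\in\R,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. Their result is as follows.
\begin{itemize}
\item[(i)] If $p<p_\theta$, or if $p=p_\theta$ and $q<-1$, then (P) is locally solvable exactly when $\mu\in\Mu$.
\item[(ii)] Otherwise, small multiples of the following singularity at the origin give local solutions, and large multiples do not:
\begin{equation}\label{eq:old}
\left\{\begin{array}{ll}
|x|^{-N}|\log|x||^{-1}[\log|\log|x||]^{-\frac N\theta-1}\quad&\mbox{if }p=p_\theta,\ q=-1,\\[3pt]
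|x|^{-N}|\log|x||^{-\frac{N(q+1)}\theta-1}&\mbox{if }p=p_\theta,\ q>-1,\\[3pt]
|x|^{-\frac\theta{p-1}}|\log|x||^{-\frac q{p-1}}&\mbox{if }p>p_\theta.
\end{array}\right.
\end{equation}
\end{itemize}
The same authors \cite{FHIL2} later found the critical isolated singularity, up to a dilation, for eventually convex $F$ which have a growth exponent in $(p_\theta,\infty]$. For $F(\tau)=\tau^{p_\theta}$, Hisa \cite{H} recently computed the threshold coefficient of \eqref{eq:old} and proved existence at the threshold.

For general data, Baras and Pierre \cite{BP} gave an exact criterion for convex nonlinearities by duality. It is an inequality to be checked on all test functions. For powers and $\theta=2$ there are criteria in terms of capacities, due to Nguyen \cite{Ng} and to Diebou and Phuc \cite{DP}; see also the general theory of Kalton and Verbitsky \cite{KV}. Sharp integrability conditions for several classes of nonlinearities are given in \cite{IIK,MS}. Under (M) alone, and for $\theta=2$, Laister, Robinson, Sier\.z\c{e}ga, and Vidal-L\'opez \cite{LRSV} characterized the $F$ for which \emph{all} nonnegative data in a Lebesgue space give local solutions. We know of no earlier criterion for an individual datum under (M) alone.

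\subsection{The main results}
Solutions are understood in the integral sense of \cite{FHIL} (see Definition~\ref{def}). We call $\mu$ \emph{admissible} if, for some $T>0$, problem (P) has a solution $u$ in $Q_T$ with
\begin{equation}\label{eq:U}
\sup_{z\in\R^N}\int_0^T\!\!\int_{B(z,1)}u\,dx\,dt<\infty .
\end{equation}
This forces $\mu\in\Mu$. Condition \eqref{eq:U} serves only to exclude growth at spatial infinity, which is possible when, for instance, $F=0$. If $\int^\infty d\tau/F(\tau)<\infty$, as under \eqref{eq:plog}, then admissibility is the same as local solvability (Lemma~\ref{lem:ul}).

Set $F_L(\tau):=\max\{F(\tau)-F(L),0\}$ and, for $\mu\in\Mu$,
\begin{equation}\label{eq:K}
K[\mu]:=\lim_{L\to\infty}\ \sup_B\ \frac1{\mu(B)}\iint F_L(S\mu_B)\ \in[0,\infty].
\end{equation}
Here $B$ runs over the balls of radius at most $1$ with $\mu(B)>0$. The supremum is nonincreasing in $L$, and an empty supremum is always taken to be $0$. We compare the two thresholds
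$$
\lambda_*(\mu):=\sup\{\lambda>0:\lambda\mu\mbox{ is admissible}\},\qquad
\lambda_K(\mu):=\sup\{\lambda>0:K[\lambda\mu]\le1\}.
$$

\begin{theorem}\label{thm:1}
Assume {\rm (M)} and let $\mu\in\Mu$.
\begin{itemize}
\item[{\rm (i)}] There exists $\gamma=\gamma(N,\theta)$ such that $K[\mu]\le\gamma$ if $\mu$ is admissible.
\item[{\rm (ii)}] For each $\Lambda>1$ there exists $\eps=\eps(N,\theta,\Lambda)>0$ such that $\mu$ is admissible if $K[\Lambda\mu]\le\eps$.
\item[{\rm (iii)}] There exists $C=C(N,\theta)$ such that
$$C^{-1}\lambda_K(\mu)\le\lambda_*(\mu)\le C\lambda_K(\mu).$$
Some positive multiple of $\mu$ is admissible if and only if $K[\lambda\mu]<\infty$ for some $\lambda>0$. Every positive multiple is admissible if and only if $K[\lambda\mu]=0$ for all $\lambda>0$.
\item[{\rm (iv)}] If $F$ is rapidly varying, that is, $F(\Lambda\tau)/F(\tau)\to\infty$ as $\tau\to\infty$ for every $\Lambda>1$, then $\lambda_*(\mu)=\lambda_K(\mu)$.
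\end{itemize}
\end{theorem}

None of the constants depends on $F$. Assertion (ii) is false for $\Lambda=1$ (Remark~\ref{rem:exp}). In (iii) one may replace $S\mu_B(x,t)$ by $t^{-N/\theta}\mu(B\cap B(x,t^{1/\theta}))$, which makes the criterion purely geometric (Remark~\ref{rem:geo}).

We turn to isolated singularities. For $\tau\ge1$ set
$$
H(\tau):=1+\int_1^\tau s^{-p_\theta-1}F(s)\,ds,\qquad \beta(\tau):=\frac{\tau H'(\tau)}{H(\tau)}.
$$
For $0<r\le1$ define the decreasing $C^1$ function $a(r)\ge1$ and the function $m(r)$ by
\begin{equation}\label{eq:am}
a(r)^{\frac\theta N}H(a(r))=r^{-\theta},\qquad m(r):=r^Na(r)=H(a(r))^{-\frac N\theta}.
\end{equation}
Logarithmic differentiation gives $rm'/m=N^2\beta(a)/(\theta+N\beta(a))$. If $H(\infty)=\infty$, then $m(0+)=0$, and so the function
\begin{equation}\label{eq:muF}
\mu_F(x):=\frac{a(|x|)}{b_N}\,\frac{N\beta(a(|x|))}{\theta+N\beta(a(|x|))}\quad(0<|x|<1),\qquad \mu_F(x):=0\quad(|x|\ge1)
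\end{equation}
has mass $m(r)$ in $B(0,r)$.

\begin{theorem}\label{thm:2}
Assume {\rm (M)}. There exist $\gamma_1,\eps_1>0$, depending only on $N$ and $\theta$, with the following properties.
\begin{itemize}
\item[{\rm (i)}] If $H(\infty)<\infty$, then every $\mu\in\Mu$ is admissible.
\item[{\rm (ii)}] Let $H(\infty)=\infty$. If $\mu\ge\gamma_1\mu_F$ near the origin, then {\rm (P)} has no local-in-time solution. If $\mu\le\eps_1\mu_F+R$ in $\R^N$ for some $R>0$, then $\mu$ is admissible.
\end{itemize}
\end{theorem}

The three profiles in \eqref{eq:old} are special cases of \eqref{eq:muF}, up to constants, and \cite[Theorem~1.1]{FHIL} follows (Remark~\ref{rem:old}). For regularly varying $F$ we close the gap between $\eps_1$ and $\gamma_1$.

\begin{theorem}\label{thm:3}
Assume {\rm (M)} and $H(\infty)=\infty$. Suppose that, for some $p\in[p_\theta,\infty)$, we have $F(\sigma\tau)/F(\tau)\to\sigma^p$ as $\tau\to\infty$ for all $\sigma>0$. There exists $\kappa_*\in(0,\infty)$, depending only on $N$, $\theta$, and $p$, such that:
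\begin{itemize}
\item[{\rm (i)}] if $\mu\le\kappa\mu_F+R$ in $\R^N$ with $0<\kappa<\kappa_*$ and $R>0$, then $\mu$ is admissible;
\item[{\rm (ii)}] if $\mu\ge\kappa\mu_F$ near the origin with $\kappa>\kappa_*$, then {\rm (P)} has no local-in-time solution.
\end{itemize}
If $p=p_\theta$, then, with $\Gamma$ the fundamental solution of the linear equation,
\begin{equation}\label{eq:kappa}
\kappa_*=\frac{\theta}{N+\theta}\left(\frac{\theta^2p_\theta}{N^2}\int_{\R^N}\Gamma(x,1)^{p_\theta}\,dx\right)^{-\frac N\theta}.
\end{equation}
\end{theorem}

For $F(\tau)=\tau^{p_\theta}$, formula \eqref{eq:kappa} is the threshold of \cite{H} in a different normalization. For $p>p_\theta$ the theorem reduces the threshold to that of the pure power, and we give no closed formula for it. We do not decide the borderline cases $\lambda=\lambda_*$ and $\kappa=\kappa_*$. For isolated singularities, \cite{H} and, when $F$ grows rapidly, \cite{FHIL2} contain borderline information which our theorems do not.

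The proof of necessity starts from the concave change of unknown of Brezis and Cabr\'e \cite{BC}. It bounds the integral of $F(u)(h/u)^{p_\theta}$, where $h=S\mu_B$. If $\tau^{-p_\theta}F(\tau)$ were nondecreasing, this integrand would dominate $F(h)$. The main new step, Lemma~\ref{lem:stop}, replaces this pointwise comparison by a stopping-time comparison of the sets $\{h>\tau\}$ and $\{u>\tau\}$ at the \emph{same} level $\tau$. The nonlinearity does not appear in that lemma, and this is why no structure is required of $F$. Testing a measure on its own restrictions to balls, as in \eqref{eq:K}, is in the spirit of Kerman and Sawyer \cite{KS}.

Section~\ref{sec:2} collects kernel estimates and general lemmas. Sections~\ref{sec:3} and~\ref{sec:4} treat necessity and sufficiency, and Section~\ref{sec:frac} gives an exact criterion for measures of fractional dimension. The main theorems are proved in Section~\ref{sec:5}.

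\section{Preliminaries}\label{sec:2}
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $N$ and $\theta$. Level sets such as $\{w>\tau\}$ are subsets of $Q_\infty$. Condition (M) is assumed throughout. For measurable $w\ge0$ it gives
\begin{equation}\label{eq:cake}
\iint F_L(w)=\int_L^\infty|\{w>\tau\}|\,dF(\tau).
\end{equation}

We use the following standard facts (see \cite[Section~2]{FHIL}). The kernel $\Gamma$ is smooth and positive in $Q_\infty$, is radially nonincreasing in $x$, has unit mass, and has the semigroup property. It satisfies $\Gamma(x,t)=t^{-N/\theta}\Gamma(t^{-1/\theta}x,1)$ and
$$
\Gamma(x,t)\le C\,\Pi(x,t),\qquad \Pi(x,t):=t\,(t^{\frac1\theta}+|x|)^{-N-\theta}.
$$
If $\theta<2$, then also $\Gamma\ge c\,\Pi$. If $\theta=2$, then $\Gamma=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Extended by zero to $t\le0$, the function $\Gamma$ is continuous away from $(0,0)$. We write
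\begin{gather*}
S\mu(\cdot,t)=\Gamma(\cdot,t)*\mu,\qquad \cP\mu(\cdot,t):=\Pi(\cdot,t)*\mu,\\
\cA\mu(x,t):=t^{-\frac N\theta}\mu(B(x,t^{\frac1\theta})),\qquad \cG f(\cdot,t):=\int_0^tS(t-s)f(s)\,ds .
\end{gather*}
Then $c\,\cA\mu\le S\mu\le C\cP\mu$.

\begin{lemma}\label{lem:ker}
\begin{itemize}
\item[{\rm (i)}] Let $A\ge2$ and $\ell>0$. Then $\Gamma(x,t)\le C(N,\theta,A)\,\Gamma(x',t')$ whenever
$$|x-x'|\le A\ell,\qquad 0<t\le\ell^\theta,\qquad 2\ell^\theta\le t'\le A\ell^\theta,\qquad |x|+t^{\frac1\theta}\ge\ell/A .$$
\item[{\rm (ii)}] $\Pi(\cdot,s)*\Pi(\cdot,t)\le C\,\Pi(\cdot,t)$ for $0<s\le t$.
\item[{\rm (iii)}] $|\{S\omega>\tau\}|\le C(\|\omega\|/\tau)^{p_\theta}$ for every finite measure $\omega$ and $\tau>0$.
\item[{\rm (iv)}] Let $\mu\in\Mu$. The function $n(t):=\sup_xS\mu(x,t)$ is finite, continuous, and nonincreasing. It is comparable to both $\sup_x\cA\mu(x,t)$ and $\sup_x\cP\mu(x,t)$, and
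$$t\int_{|x-y|\ge At^{1/\theta}}|x-y|^{-N-\theta}\,d\mu(y)\le CA^{-\theta}n(t),\qquad A\ge1 .$$
\end{itemize}
\end{lemma}
\begin{proof}
(i) By scaling let $\ell=1$, and allow the constants to depend on $A$. If $\theta<2$, then $\Gamma(x,t)\le C(1+|x|)^{-N-\theta}\le C\Gamma(x',t')$. If $\theta=2$, then $t^{-N/2}e^{-|x|^2/20t}\le C(\sqrt t+|x|)^{-N}\le C$. Hence $\Gamma(x,t)\le Ce^{-|x|^2/5}\le Ce^{-|x'|^2/8}\le C\Gamma(x',t')$.

(ii) Let $t=1$ and consider $\int\Pi(x-y,s)\Pi(y,1)\,dy$. The mass of $\Pi(\cdot,s)$ is finite and independent of $s$. If $|x|\le1$ or $|y|\ge|x|/2$, then $\Pi(y,1)\le C\Pi(x,1)$. Otherwise $|x-y|\ge|x|/2\ge1/2$, and $\Pi(x-y,s)\le C\Pi(x,1)$.

(iii) The set lies in $\{t<(C\|\omega\|/\tau)^{\theta/N}\}$, and each time slice has measure at most $\|\omega\|/\tau$.

(iv) Let $\tilde n(t):=\sup_x\cA\mu(x,t)<\infty$. By covering, $\mu(B(x,At^{1/\theta}))\le CA^Nt^{N/\theta}\tilde n(t)$. Summing over dyadic annuli gives $\cP\mu\le C\tilde n$ and the displayed estimate with $\tilde n$ in place of $n$. The three suprema are therefore comparable. The function $n$ is nonincreasing by the semigroup property, and $t^{N/\theta}n(t)$ is nondecreasing by radial monotonicity. Hence $n$ is continuous.
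\end{proof}

\begin{lemma}\label{lem:PA}
For every measure $\omega$ and $\tau>0$, we have $|\{\cP\omega>C\tau\}|\le C|\{\cA\omega>\tau\}|$.
\end{lemma}
\begin{proof}
We have $\cP\omega(x,t)\le C\sum_{j\ge0}2^{-j\theta}\cA\omega(x,2^{j\theta}t)\le C_0\sup_{s\ge t}\cA\omega(x,s)$. If $\cP\omega(x,t)>2C_0\tau$, then $\cA\omega(x,s)>2\tau$ for some $s\ge t$, and so $\cA\omega(x,\cdot)>\tau$ on $[s,2^{\theta/N}s]$. Thus every such $t$ is at most $C|\{s>0:\cA\omega(x,s)>\tau\}|$. Integration in $x$ completes the proof.
\end{proof}

\begin{definition}\label{def}
A nonnegative measurable function $u$, finite a.e.\ in $Q_T$, is a \emph{solution} of (P) in $Q_T$ if $u=S\mu+\cG F(u)$ a.e.\ in $Q_T$. It is a \emph{supersolution} if $u\ge S\mu+\cG F(u)$ a.e.\ in $Q_T$.
\end{definition}

The next statement combines Lemmas~2.2 and~2.3 of \cite{FHIL}.

\begin{lemma}\label{lem:super}
If $v$ is a supersolution of {\rm (P)} in $Q_T$, then there is a solution $u\le v$ in $Q_T$. If moreover $\mu\in\Mu$ and $v$ is bounded in $\R^N\times(t,T)$ for every $t>0$, then there is also a solution $u\le v$ for every locally Lipschitz nonlinearity $\tilde F$ with $0\le\tilde F\le F$.
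\end{lemma}

\begin{lemma}\label{lem:ul}
If $\int^\infty d\tau/F(\tau)<\infty$, then every solution in $Q_T$ satisfies \eqref{eq:U} with $T/4$ in place of $T$.
\end{lemma}
\begin{proof}
Here $c$ may depend on $T$. Let $B=B(z,1)$, $M:=\mu(B)+\int_0^{T/4}\!\int_BF(u)$, and $y(t):=\operatorname{ess\,inf}_Bu(\cdot,t)$. We have $\Gamma\ge c$ in $B(0,2)\times[T/4,T]$, and $S(t)\chi_B\ge c$ in $B$ for $t\le T$. Hence
$$\infty>y(t)\ge Y(t):=cM+c\int_{T/2}^tF(y(s))\,ds\quad\mbox{for a.a. }t\in(T/2,T).$$
So $Y'\ge cF(Y)$, and either $F(cM)=0$ or $cT/2\le\int_{cM}^\infty d\tau/F(\tau)$. This bounds $M$ independently of $z$. Every measure $\omega$ satisfies $\int_{B(z,1)}S(t)\omega\,dx\le\sup_\xi\omega(B(\xi,1))$. We apply this to $\omega=\mu+\int_0^{T/4}F(u(s))\,ds$ and note that $\int_0^{T/4}u\,dt\le\int_0^{T/4}S(t)\omega\,dt$.
\end{proof}

The last lemma of this section is an integral form of the change of unknown in \cite{BC}.

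\begin{lemma}\label{lem:BC}
Let $0\ne\omega\in\Mu$ and let $f\ge0$ be measurable in $Q_\infty$. Set $h:=S\omega$ and $U:=h+\cG f$. Let $\phi\in C^1([1,\infty))$ be nonnegative, bounded, nondecreasing, and concave, with $\phi(\infty):=\sup\phi$ and $\phi'(\infty):=0$. Then
$$h\,\phi(U/h)\ge\phi(1)\,h+\cG\big(\phi'(U/h)f\big)\quad\mbox{in }Q_\infty .$$
\end{lemma}
\begin{proof}
Decreasing $f$ decreases $\phi(U/h)$ and increases $\phi'(U/h)$. By monotone convergence we may therefore assume that $f$ is bounded with compact support. Set $V:=h\phi(U/h)$. For $0<\delta<t$,
$$U(t)=S(\delta)U(t-\delta)+\delta f_\delta(t),\qquad f_\delta(t):=\frac1\delta\int_0^\delta S(s)f(t-s)\,ds .$$
We apply Jensen's inequality for the probability measure $\Gamma(x-y,\delta)h(y,t-\delta)\,dy/h(x,t)$, and then the tangent line inequality for $\phi$. This gives
\begin{equation}\label{eq:J}
S(\delta)V(t-\delta)\le h(t)\,\phi\Big(\frac{S(\delta)U(t-\delta)}{h(t)}\Big)\le V(t)-\delta\,\phi'\Big(\frac{U(t)}{h(t)}\Big)f_\delta(t).
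\end{equation}
Fix $(x_0,t_0)$ and set $\psi(t):=[S(t_0-t)V(t)](x_0)$. By \eqref{eq:J} and $V\ge\phi(1)h$, we have $\phi(1)h(x_0,t_0)\le\psi\le V(x_0,t_0)$. Using \eqref{eq:J} again,
$$\int_\delta^{t_0}\big[S(t_0-t)\big(\phi'(U/h)f_\delta\big)(t)\big](x_0)\,dt\le\int_\delta^{t_0}\frac{\psi(t)-\psi(t-\delta)}\delta\,dt\le\big(V-\phi(1)h\big)(x_0,t_0).$$
As $\delta\to0$, $f_\delta\to f$ in $L^1$, and hence a.e.\ along a sequence. Fatou's lemma gives the result.
\end{proof}

\section{Necessary Conditions for Solvability}\label{sec:3}
We prove a stronger form of Theorem~\ref{thm:1}~(i), in which $\mu_B$ is replaced by any finite part of $\mu$.

\begin{theorem}\label{thm:nec}
Let $u$ be a supersolution of {\rm (P)} in $Q_T$. Assume that $u$ satisfies \eqref{eq:U} or that $\mu$ has compact support. Then there exists $L>0$ such that
$$\iint F_L(S\omega)\le\gamma\|\omega\|$$
for all finite measures $\omega\le\mu$, where $\gamma=\gamma(N,\theta)$.
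\end{theorem}

We first prepare a lemma on level sets. Fix the least integer $j_0$ with $2^{(j_0-1)\theta}\ge17$. For a half-open dyadic cube $I\subset\R^N$ of side $\ell$, let $I^*$ be the dyadic cube of side $2^{j_0}\ell$ containing $I$, and set
$$\widehat I:=I\times(0,\ell^\theta),\qquad W_I:=I\times[(\ell/2)^\theta,\ell^\theta),\qquad I^+:=I\times[2\ell^\theta,8\ell^\theta].$$
The sets $W_J$, for dyadic $J\subset I$, partition $\widehat I$. Lemma~\ref{lem:ker}~(i), with $8^{1/\theta}\ell$ in place of $\ell$, gives $C_1=C_1(N,\theta)$ such that
\begin{equation}\label{eq:har}
\Gamma(x-y,t-s)\le C_1\Gamma(x'-y,t'-s)
\end{equation}
for all $(x,t)\in I^+$, $(x',t')\in W_{I^*}$, $y\in\R^N$, and $0\le s\le\ell^\theta$.

\begin{lemma}\label{lem:stop}
Let $\omega\ne0$ be a finite measure, $h:=S\omega$, and $h_I:=\inf_{I^+}h$. Let $I_0$ be a dyadic cube, let $\tau>0$, and let $u$ be measurable with $u\ge h$ a.e.\ in $\widehat{I_0}$. Suppose that numbers $v_I\in(0,\infty)$, indexed by the dyadic cubes $I\subset I_0$, satisfy
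$$v_I\le u\ \mbox{ a.e.\ in }W_{I^*}\quad\mbox{if }I^*\subset I_0,\qquad\qquad v_I\le\tau\quad\mbox{if }I^*\not\subset I_0 .$$
Then
\begin{equation}\label{eq:stop}
|\widehat{I_0}\cap\{h>\tau\}|\le C\sum_{I\subset I_0}\Big(\frac{h_I}{v_I}\Big)^{p_\theta}|W_I\cap\{u>\tau\}| .
\end{equation}
\end{lemma}
\begin{proof}
We claim that every dyadic cube $I$ satisfies
\begin{equation}\label{eq:two}
h\le Ch_I\ \mbox{ in }W_I,\qquad |\widehat I\cap\{h>\tau\}|\le C(h_I/\tau)^{p_\theta}|W_I| .
\end{equation}
The first estimate follows from Lemma~\ref{lem:ker}~(i). For the second, write $\omega=\omega'+\omega''$, where $\omega'$ is the restriction of $\omega$ to the concentric cube of side $3\ell$. Then $\|\omega'\|\le C\ell^Nh_I$, and $S\omega''\le C_2h_I$ in $\widehat I$ by Lemma~\ref{lem:ker}~(i). Note that $\ell^{Np_\theta}=|\widehat I|\le C|W_I|$. If $\tau\le2C_2h_I$, the estimate is thus trivial. Otherwise $\widehat I\cap\{h>\tau\}\subset\{S\omega'>\tau/2\}$, and Lemma~\ref{lem:ker}~(iii) applies.

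Let $\mathcal F$ be the family of maximal cubes $J\subset I_0$ with $v_J>\tau$. We consider two kinds of cubes $I$.

Suppose first that $I=J^*$ with $J\in\mathcal F$. By hypothesis, $I\subset I_0$ and $u\ge v_J>\tau$ a.e.\ in $W_I$. By maximality, $v_I\le\tau$. The second estimate in \eqref{eq:two} gives
$$|\widehat I\cap\{h>\tau\}|\le C(h_I/v_I)^{p_\theta}|W_I\cap\{u>\tau\}| .$$

Suppose next that $I\subset I_0$ lies in no member of $\mathcal F$, so that $v_I\le\tau$. If $W_I$ meets $\{h>\tau\}$, then $v_I\le\tau\le Ch_I$ by \eqref{eq:two}. Since $u\ge h$, we obtain
$$|W_I\cap\{h>\tau\}|\le C(h_I/v_I)^{p_\theta}|W_I\cap\{u>\tau\}| .$$

The sets $\widehat I$ of the first kind and the sets $W_I$ of the second kind cover $\widehat{I_0}$. Summing over the distinct cubes of each kind proves \eqref{eq:stop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
In both cases $\mu\in\Mu$. Let $0\ne\omega\le\mu$ be finite. Set $h:=S\omega$, $g:=F(u)\chi_{Q_T}$, and
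$$v(t):=h(t)+\int_0^{t/8}S(t-s)g(s)\,ds,\qquad v_I:=C_1^{-1}\sup_{I^+}v .$$
Fix a dyadic length $\ell_0$ with $(2^{j_0}\ell_0)^\theta\le T$, and consider only cubes of side at most $\ell_0$. Then $W_{I^*}\subset Q_T$, and \eqref{eq:har} gives
\begin{equation}\label{eq:vI}
v_I\le S\mu+\cG F(u)\le u\quad\mbox{a.e.\ in }W_{I^*}.
\end{equation}
In particular $0<v_I<\infty$.

We have $v=h+\cG f$ with $f(t):=\frac18S(7t/8)g(t/8)$. Lemma~\ref{lem:BC} with $\phi(\xi)=1-\xi^{-\theta/N}$ gives $\cG((h/v)^{p_\theta}f)\le(N/\theta)h$. Integrating over $\R^N$ at time $8T$, we get
$$\iint_{Q_T}g(y,s)\,\big[S(7s)\,(h/v)^{p_\theta}(8s)\big](y)\,dy\,ds\le\frac N\theta\|\omega\| .$$
If $(y,s)\in W_I$, then $[S(7s)\chi_I](y)\ge c$, and $I\times\{8s\}\subset I^+$ because $\theta\le2$. Therefore
\begin{equation}\label{eq:sum}
\sum_I\Big(\frac{h_I}{v_I}\Big)^{p_\theta}\iint_{W_I}F(u)\le C\|\omega\| .
\end{equation}

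We now choose $L$ independently of $\omega$. Let $\mathcal D_0$ be the family of cubes $I_0$ of side $\ell_0$ for which $\widehat{I_0}$ meets $\{S\mu>1\}$, and set
$$L_0:=\sup\Big\{\operatorname*{ess\,inf}_{W_{I^*}}u\ :\ I\subset I_0\in\mathcal D_0,\ I^*\not\subset I_0\Big\}.$$
These cubes $I$ have only $j_0$ different sizes, so $L_0<\infty$ under \eqref{eq:U}. If $\mu$ has compact support, then $\{S\mu>1\}$ is bounded and $\mathcal D_0$ is finite, so again $L_0<\infty$. Take $L:=\max\{L_0,1,n(\ell_0^\theta)\}$, with $n$ as in Lemma~\ref{lem:ker}~(iv).

For $\tau\ge L$, the set $\{h>\tau\}$ is covered by the sets $\widehat{I_0}$ with $I_0\in\mathcal D_0$. By \eqref{eq:vI}, Lemma~\ref{lem:stop} applies to each of them. We sum \eqref{eq:stop} over $I_0$ and integrate against $dF(\tau)$. By \eqref{eq:cake} and \eqref{eq:sum},
\[\iint F_L(h)\le C\sum_I\Big(\frac{h_I}{v_I}\Big)^{p_\theta}\iint_{W_I}F_L(u)\le C\|\omega\| .\qedhere\]
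\end{proof}

Lemma~\ref{lem:stop} also shows that, for every $F$, the quantity $K[\lambda\mu]$ decays as $\lambda\to0$ at least at the rate of the critical power.

\begin{lemma}\label{lem:scale}
For $\mu\in\Mu$ and $0<\lambda\le1$, we have $K[\lambda\mu]\le C\lambda^{\theta/N}K[\mu]$.
\end{lemma}
\begin{proof}
Let $\tau>0$ and $\mu(B)>0$. We use Lemma~\ref{lem:stop} with $\omega=\lambda\mu_B$, $u=S\mu_B$, and $v_I=h_I/(C_1\lambda)$. The first hypothesis holds by \eqref{eq:har}. The second holds for all sufficiently large cubes $I_0$, since $S\mu_B\le C\mu(B)t^{-N/\theta}$. Summing over the cubes $I_0$ of a given side and letting the side tend to infinity, we obtain
$$|\{\lambda S\mu_B>\tau\}|\le C\lambda^{p_\theta}|\{S\mu_B>\tau\}| .$$
Now use \eqref{eq:cake} and divide by $\lambda\mu(B)$.
\end{proof}

\begin{corollary}\label{cor:nec}
Let $H(\infty)=\infty$. Under the assumptions of Theorem~{\rm\ref{thm:nec}}, $\sup_z\mu(B(z,r))\le Cm(r)$ for all small $r>0$.
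\end{corollary}
\begin{proof}
Let $B=B(z,r)$ and $M:=\mu(B)$. For $t\ge r^\theta$ we have $S\mu_B\ge c_0Mt^{-N/\theta}$ in $B(z,t^{1/\theta})$, where $c_0=c_0(N,\theta)$. We may assume that $c_0M\ge m(r)$. By Theorem~\ref{thm:nec},
$$\gamma M\ge c\int_{r^\theta}^\infty t^{\frac N\theta}F_L(c_0Mt^{-\frac N\theta})\,dt\ge cM^{p_\theta}\int_1^{a(r)}\frac{F_L(\tau)}{\tau^{p_\theta+1}}\,d\tau\ge cM^{p_\theta}\big[H(a(r))-1-F(L)\big].$$
For small $r$ the last bracket is at least $\frac12H(a(r))=\frac12m(r)^{-\theta/N}$. Thus $M\le Cm(r)$.
\end{proof}

\section{Sufficient Conditions for Solvability}\label{sec:4}
\subsection{Sufficiency: general measures}
As in \cite{FHIL,HI,RS}, we build a supersolution from the linear evolution. We add a small multiple of $\cP\mu$, which absorbs the source term.

\begin{theorem}\label{thm:suf}
Let $\Lambda>1$. There exist $\eps,\eta>0$, depending only on $N$, $\theta$, and $\Lambda$, such that if $\mu\in\Mu$ and $K[\Lambda\mu]\le\eps$, then
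$$w:=S\mu+\eta\cP\mu+1$$
is a supersolution of {\rm (P)} in $Q_T$ for some $T>0$. In particular, $\mu$ is admissible.
\end{theorem}
\begin{proof}
In this proof the constants may also depend on $\Lambda$. Set $\Lambda_1:=\sqrt\Lambda$ and $\delta:=(1-\Lambda_1^{-1})/3$, and let $n$ be as in Lemma~\ref{lem:ker}~(iv). By that lemma, Lemma~\ref{lem:PA}, and \eqref{eq:cake}, we can fix $\eta\in(0,1)$ so that
\begin{equation}\label{eq:eta}
\eta\cP\mu(x,t)\le\delta n(t),\qquad \iint F_L(\delta^{-1}\eta\cP\omega)\le C\iint F_L(S\omega)
\end{equation}
for all $L>0$ and all measures $\omega$. For $A\ge2\sqrt N$ put $B_{x,t}:=B(x,At^{1/\theta})$ and
$$E(x,t):=\sup\big\{(S+\cP)\mu_{\R^N\setminus B_{x,t}}(y,s)\ :\ |y-x|\le\sqrt N\,t^{\frac1\theta},\ 0<s\le t\big\}.$$
Then $E(x,t)\le Ct\int_{\R^N\setminus B_{x,t}}|x-\xi|^{-N-\theta}d\mu(\xi)$, with $C$ independent of $A$. By Lemma~\ref{lem:ker}~(iv) we can fix $A=A(N,\theta,\Lambda)$ so that the first of the following inequalities holds. The other two follow from the definition of $\cP$:
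\begin{equation}\label{eq:E}
E(x,t)\le\delta n(t),\qquad E(x,t)\le C\cP\mu(x,t),\qquad \mu(B_{x,t})\le Ct^{\frac N\theta}\cP\mu(x,t).
\end{equation}
Set $t_0:=A^{-\theta}$. Choose $L\ge\max\{\delta^{-1},\Lambda_1n(t_0)\}$ so large that
\begin{equation}\label{eq:hyp}
\iint F_L(\Lambda S\mu_B)\le2\eps\Lambda\,\mu(B)
\end{equation}
for all balls of radius at most $1$. These include $B_{x,t}$ for $t\le t_0$. Since $\Lambda_1^{-1}+3\delta=1$, we have $\xi_1+\xi_2+\xi_3+1\le\max\{\Lambda_1\xi_1,\xi_2/\delta,\xi_3/\delta,1/\delta\}$ for $\xi_i\ge0$. As $F_L(1/\delta)=0$, this gives
\begin{equation}\label{eq:split}
F_L(\xi_1+\xi_2+\xi_3+1)\le F_L(\Lambda_1\xi_1)+F_L(\xi_2/\delta)+F_L(\xi_3/\delta).
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{eq:pt}
F_L(\tau)\le C\eps\,\tau/t\qquad\mbox{for }0<t\le t_0,\quad 0\le\tau\le\Lambda_1n(t).
\end{equation}
This is trivial if $\tau\le L$. Otherwise $\tau=\Lambda_1n(t')$ for some $t'\in[t,t_0]$, by the continuity of $n$. It is therefore enough to treat $\tau=\Lambda_1n(t)$.

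Choose $x$ with $S\mu(x,t)\ge(1-\delta)n(t)$, and let $B:=B_{x,t}$. By \eqref{eq:E}, $S\mu_B(x,t)\ge(1-2\delta)n(t)$ and $\mu(B)\le Ct^{N/\theta}n(t)$. By scaling and the local uniform continuity of $\Gamma$, there is $c=c(N,\theta,\Lambda)>0$ such that
$$\Lambda S\mu_B\ge\Lambda(1-3\delta)n(t)=\tau\quad\mbox{in }B(x,ct^{\frac1\theta})\times(t,(1+c)t).$$
Then \eqref{eq:hyp} gives $t^{1+N/\theta}F_L(\tau)\le C\eps t^{N/\theta}n(t)$, which proves \eqref{eq:pt}. Together with \eqref{eq:eta} and \eqref{eq:split}, it yields
\begin{equation}\label{eq:late}
F_L(w)\le C\eps\,t^{-1}\cP\mu\quad\mbox{in }Q_{t_0}.
\end{equation}

\emph{Step 2.} Let $t\le t_0$, let $I$ be a cube of side $t^{1/\theta}$ and centre $x_I$, and let $B:=B_{x_I,t}$. In $I\times(0,t)$ we have $w\le S\mu_B+\eta\cP\mu_B+E(x_I,t)+1$. We apply \eqref{eq:split}. The first two terms are controlled by \eqref{eq:eta} and \eqref{eq:hyp}, and the third by \eqref{eq:E} and \eqref{eq:pt}:
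\begin{equation}\label{eq:early}
\int_0^t\!\!\int_IF_L(w)\le C\eps\mu(B)+t|I|\,F_L\big(E(x_I,t)/\delta\big)\le C\eps|I|\,\cP\mu(x_I,t).
\end{equation}

\emph{Step 3.} Let $t\le t_0$. The kernel $\Pi(x,t)$ changes by a bounded factor when $x$ moves by $O(t^{1/\theta})$ or $t$ changes by a bounded factor. Hence \eqref{eq:late} and Lemma~\ref{lem:ker}~(ii) give
$$\int_{t/2}^tS(t-s)F_L(w(s))\,ds\le C\eps\cP\mu(t).$$
Partition $\R^N$ into cubes $I$ of side $t^{1/\theta}$. In the same way, \eqref{eq:early} gives
\begin{align*}
\int_0^{t/2}[S(t-s)F_L(w(s))](x)\,ds&\le C\eps\sum_I|I|\,\Pi(x-x_I,t)\,\cP\mu(x_I,t)\\
&\le C\eps\int_{\R^N}\Pi(x-y,t)\,\cP\mu(y,t)\,dy\le C\eps\cP\mu(x,t).
\end{align*}
Since $F\le F_L+F(L)$, we conclude that
$$S\mu+\cG F(w)\le S\mu+C\eps\cP\mu+tF(L)\le w\quad\mbox{in }Q_T,$$
provided that $C\eps\le\eta$, $T\le t_0$, and $TF(L)\le1$. Finally, $w$ satisfies \eqref{eq:U} because $\mu\in\Mu$. By Lemma~\ref{lem:super}, $\mu$ is admissible.
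\end{proof}

\begin{corollary}\label{cor:suf}
{\rm (i)} If $H(\infty)<\infty$, then every $\mu\in\Mu$ is admissible.

{\rm (ii)} There exists $\eps_0=\eps_0(N,\theta)>0$ such that $\eps_0\nu$ is admissible for every measurable function $\nu\ge0$ with
$$\sup_{z\in\R^N}\int_{B(z,1)}(\nu-\tau)_+\,dx\le H(\tau)^{-\frac N\theta}\quad\mbox{for all large }\tau .$$
\end{corollary}
\begin{proof}
For $\xi>L\ge1$ we have $F_L(\xi)\log2\le\int_L^{2\xi}F(\tau)\,d\tau/\tau$. Hence, for any measurable $w\ge0$,
\begin{equation}\label{eq:cake2}
\iint F_L(w)\le C\int_L^\infty|\{2w>\tau\}|\,\tau^{p_\theta}H'(\tau)\,d\tau .
\end{equation}

(i) By \eqref{eq:cake2} and Lemma~\ref{lem:ker}~(iii), $\iint F_L(2S\mu_B)\le C\mu(B)^{p_\theta}(H(\infty)-H(L))$. Thus $K[2\mu]=0$, and Theorem~\ref{thm:suf} applies.

(ii) Let $B$ have radius at most $1$ and set $M:=\nu(B)$. Since $\nu_B\le\tau+(\nu-\tau)_+\chi_B$, Lemma~\ref{lem:ker}~(iii) gives
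$$|\{S\nu_B>2\tau\}|\le C\tau^{-p_\theta}\min\{M,H(\tau)^{-\frac N\theta}\}^{p_\theta}$$
for large $\tau$. By \eqref{eq:cake2}, for large $L$,
$$\iint F_L(S\nu_B/4)\le C\int_0^\infty\min\{M^{p_\theta},\xi^{-1-\frac N\theta}\}\,d\xi\le CM .$$
So $K[\nu/4]\le C$. By Lemma~\ref{lem:scale}, $K[2\eps_0\nu]\le C\eps_0^{\theta/N}$ for $\eps_0\le1/8$. For small $\eps_0$, Theorem~\ref{thm:suf} applies with $\Lambda=2$.
\end{proof}

\subsection{A special case: measures of fractional dimension}\label{sec:frac}
For $d=0$ the next result covers the Dirac measure, and it removes the convexity and growth assumptions from \cite[Corollary~4.4]{FHIL} for monotone $F$.

\begin{corollary}\label{cor:frac}
Let $0\le d<N$. Let $\mu\ne0$ have compact support and satisfy $\mu(B(x,r))\asymp r^d$ uniformly for $x\in\operatorname{supp}\mu$ and $0<r\le1$. Then {\rm (P)} has a local-in-time solution if and only if
$$\int_1^\infty\tau^{-2-\frac\theta{N-d}}F(\tau)\,d\tau<\infty .$$
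\end{corollary}
\begin{proof}
Here the constants may depend on $\mu$. Set $q:=1+\theta/(N-d)$. By Fubini's theorem, the condition is equivalent to $\int^\infty\tau^{-q}dF(\tau)<\infty$.

By Lemma~\ref{lem:ker}~(iv), $S\mu\le Ct^{-(N-d)/\theta}$ for $t\le1$. As in Lemma~\ref{lem:ker}~(iii), $|\{2S\mu_B>\tau\}|\le C\mu(B)\tau^{-q}$ for large $\tau$. If the integral converges, then $K[2\mu]=0$ by \eqref{eq:cake}, and a solution exists.

Conversely, let $r\le1$. The function $x\mapsto\mu(B(x,r))$ is at most $Cr^d$ and has integral $b_Nr^N\|\mu\|$. So the $r$-neighbourhood of $\operatorname{supp}\mu$ has measure at least $cr^{N-d}$. On this neighbourhood $S(r^\theta)\mu\ge cr^{d-N}$. Integration in time gives $|\{S\mu>\tau\}|\ge c\tau^{-q}$ for large $\tau$. If a solution exists, Theorem~\ref{thm:nec} with $\omega=\mu$ shows that the integral converges.
\end{proof}

For $d>0$ and $F(\tau)=\tau^q$ we have $m(r)\asymp r^d$, yet no positive multiple of this $\mu$ is admissible. The growth bound of Corollary~\ref{cor:nec} therefore cannot replace $K$ in Theorem~\ref{thm:1}.

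\section{Proofs of the Main Theorems}\label{sec:5}
\subsection{The criterion and the optimal singularity}
\begin{proof}[Proof of Theorem~\ref{thm:1}]
Assertions (i) and (ii) follow from Theorems~\ref{thm:nec} and~\ref{thm:suf}.

Let $c=c(N,\theta)$ be small. If $\lambda\mu$ is admissible, then $K[c\lambda\mu]\le1$ by (i) and Lemma~\ref{lem:scale}. If $K[\lambda\mu]\le1$, then $K[2c\lambda\mu]\le\eps(N,\theta,2)$ by Lemma~\ref{lem:scale}, so $c\lambda\mu$ is admissible. This proves the inequalities in (iii). The first equivalence follows in the same way. If all positive multiples are admissible, then $K[\lambda\mu]\le C\gamma(\lambda/\lambda')^{\theta/N}$ for all $\lambda'>\lambda$, so $K[\lambda\mu]=0$. The converse follows from (ii).

For (iv), suppose that $K[\lambda\mu]<\infty$, and choose $L_0$ for which the supremum in \eqref{eq:K} for $\lambda\mu$ is finite. For $\Lambda>1$ and large $L$, we have $F_L(\tau/\Lambda)\le\delta_LF_{L_0}(\tau)$ for all $\tau\ge0$, where
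$$\delta_L:=\sup_{\tau>\Lambda L}\frac{F(\tau/\Lambda)}{F(\tau)-F(L_0)}\to0\quad\mbox{as }L\to\infty .$$
Hence $K[\lambda'\mu]=0$ for all $\lambda'<\lambda$. Now (i) gives $\lambda_*\le\lambda_K$, and (ii) gives $\lambda_K\le\lambda_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Assertion (i) is Corollary~\ref{cor:suf}~(i). Let $H(\infty)=\infty$. If $\mu\ge\gamma_1\mu_F$ in $B(0,r_0)$, then any solution is a supersolution for the compactly supported datum $\gamma_1\mu_F\chi_{B(0,r_0)}$. Corollary~\ref{cor:nec} gives $\gamma_1m(r)\le Cm(r)$ for small $r$, which is impossible if $\gamma_1>C$.

Next let $c:=\min\{1,b_N/2\}$ and $\nu:=c\mu_F+R/\eps_0$. Let $\tau=a(r)\ge2R/\eps_0$. By \eqref{eq:muF}, $c\mu_F\le\tau/2$ outside $B(0,r)$. Hence $\int(\nu-\tau)_+\,dx\le m(r)=H(\tau)^{-N/\theta}$. Corollary~\ref{cor:suf}~(ii) and Lemma~\ref{lem:super} give the result with $\eps_1=c\eps_0$.
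\end{proof}

\begin{remark}\label{rem:geo}
Let $\tilde K$ be defined as in \eqref{eq:K} with $\cA$ in place of $S$. Since $c\cA\omega\le S\omega\le C\cP\omega$, Lemma~\ref{lem:PA} gives $\tilde K[c\mu]\le CK[\mu]$ and $K[c\mu]\le C\tilde K[\mu]$. By Lemma~\ref{lem:scale}, Theorem~\ref{thm:1}~(iii) also holds for $\tilde K$.
\end{remark}

\begin{remark}\label{rem:exp}
Let $F(\tau)=e^\tau$ and $\mu=\theta\log_+(A/|x|)$. For large $A$ there is no local solution, by the nonexistence theorem of \cite{FHIL2} for data with $e^{\mu}\ge A^\theta|x|^{-\theta}$ near the origin. Put $\rho=\max\{|x|,t^{1/\theta}\}$. Scaling and the inequality $\log_+(1/|y|)\le\log_+(1/\rho)+\log_+(\rho/|y|)$ give $S\mu\le\theta\log_+(1/\rho)+C_A$. With Lemma~\ref{lem:ker}~(iii), for large $L$,
$$\iint F_L(S\mu_B)\le C_A\int_L^\infty e^\tau\min\Big\{e^{-(1+\frac N\theta)\tau},\Big(\frac{\mu(B)}L\Big)^{p_\theta}\Big\}\,d\tau\le C_A\frac{\mu(B)}L .$$
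Thus $K[\mu]=0$, and Theorem~\ref{thm:1}~(ii) fails for $\Lambda=1$.
\end{remark}

\subsection{The sharp coefficient}
Let $F$ be as in Theorem~\ref{thm:3}. We rescale (P) at the origin and obtain a limit problem which depends on $F$ only through $p$. For $p=p_\theta$ it reduces to the scalar inequality found by Hisa \cite{H} for the pure power.

We use three facts on regular variation \cite[Section~1.5]{BGT}:
\begin{itemize}
\item $F(\sigma\tau)/F(\tau)\to\sigma^p$ locally uniformly in $\sigma\in[0,\infty)$, since $F$ is monotone;
\item $\beta(\tau)\to p-p_\theta$ as $\tau\to\infty$ (Karamata's theorem);
\item $F(\sigma\tau)\ge\frac12\sigma^{(p+1)/2}F(\tau)$ for all $\sigma\ge1$ if $\tau$ is large (Potter's bound).
\end{itemize}
Set $\alpha:=\theta/(p-1)\in(0,N]$, and put $a(r):=1$ for $r>1$. From \eqref{eq:am} we obtain, for $0<r<1$,
\begin{equation}\label{eq:id}
r^\theta F(a)=\beta(a)\,a,\qquad r^{N+\theta-1}F(a)=\frac{\theta+N\beta(a)}{N^2}\,m' .
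\end{equation}
Also $rm'/m\to N-\alpha$ as $r\to0$. Hence $a(\sigma r)/a(r)\to\sigma^{-\alpha}$ locally uniformly in $\sigma>0$.

Let $\rho(x,t):=\max\{|x|,t^{1/\theta}\}$. A \emph{profile} is a measurable function $k\ge0$ on $Q_\infty$ such that $k(\sigma x,\sigma^\theta t)=\sigma^{-\alpha}k(x,t)$ for $\sigma>0$ and $\rho^\alpha k$ is bounded. For measurable $w\ge0$ on $Q_1$, we write $w\sim k$ if $w$ is bounded on $\{\rho\ge r\}$ for each $r>0$ and
$$w=a(\rho)\big(\rho^\alpha k+o(1)\big)\quad\mbox{as }\rho\to0 .$$
Set
$$\cJ(k):=\theta\int_{\R^N}\big[(\rho^\alpha k)^p\rho^{-N-\theta}\big](x,1)\,dx .$$
The substitution $x=t^{1/\theta}\xi$ shows that, for $\psi\ge0$,
\begin{equation}\label{eq:polar}
\iint\psi(\rho)(\rho^\alpha k)^p=\cJ(k)\int_0^\infty\psi(\sigma)\sigma^{N+\theta-1}\,d\sigma .
\end{equation}
Let $\mu_0$ be the radial measure with $\mu_0(B(0,r))=r^{N-\alpha}$. It is the Dirac measure if $p=p_\theta$. Define $k_0:=S\mu_0$ and
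$$\cT k:=\left\{\begin{array}{ll}
\dfrac{\theta}{N^2}\,\cJ(k)\,\Gamma\quad&\mbox{if }p=p_\theta,\\[8pt]
(p-p_\theta)\,\cG(k^p)\quad&\mbox{if }p>p_\theta .
\end{array}\right.$$
Both $k_0$ and $\cT k$ are profiles. For $p>p_\theta$ this uses $\alpha<N$ and $\alpha p=\alpha+\theta$, which make $k^p$ integrable near the origin.

\begin{lemma}\label{lem:prof}
We have $S\mu_F\sim k_0$. If $w\sim k$, then $\cG F(w)\sim\cT k$ and
\begin{equation}\label{eq:mass}
\lim_{r\to0}\frac1{m(r)}\iint_{\{\rho<r\}}F(w)=\frac{p-1}N\cJ(k).
\end{equation}
Moreover, $\cG F(w)\to0$ as $t\to0$, uniformly in $|x|\ge r$ for each $r>0$.
\end{lemma}
\begin{proof}
We have $F(w)=F(a(\rho))[(\rho^\alpha k)^p+o(1)]$ as $\rho\to0$. So \eqref{eq:mass} follows from \eqref{eq:id} and \eqref{eq:polar}. In particular $F(w)$ is integrable near the origin, and it is bounded elsewhere. This gives the last assertion and the boundedness of $\cG F(w)$ on $Q_1\cap\{\rho\ge r\}$.

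For $r<1$ set
$$w_r(y,s):=\frac{w(ry,r^\theta s)}{a(r)},\qquad g_r:=\frac{r^\theta F(a(r)w_r)}{a(r)}=\beta(a(r))\,\frac{F(a(r)w_r)}{F(a(r))}.$$
Then $[\cG F(w)](rx,r^\theta t)=a(r)\,\cG g_r(x,t)$, and we must show that $\cG g_r\to\cT k$ uniformly on $\{\rho=1\}$.

Fix a small $\delta>0$. As $r\to0$, $w_r\to k$ uniformly on $Q_1\cap\{\delta\le\rho\le A\}$ for every $A$. Since $w/a(\rho)$ is bounded, $w_r=O(a(Ar)/a(r))$ on $\{\rho\ge A\}$, and $a(Ar)/a(r)\to A^{-\alpha}$. So the convergence is uniform on $Q_1\cap\{\rho\ge\delta\}$. With \eqref{eq:mass} we obtain
$$g_r\to(p-p_\theta)k^p\ \mbox{ uniformly on }Q_1\cap\{\rho\ge\delta\},\qquad \iint_{\{\rho<\delta\}}g_r\to\frac{p-1}N\cJ(k)\,\delta^{N-\alpha}.$$
For $\rho(x,t)=1$ and $\rho(y,s)<\delta$, the difference $\Gamma(x-y,t-s)-\Gamma(x,t)$ tends to zero uniformly as $\delta\to0$. Split the integral $\cG g_r$ at $\rho=\delta$, and let first $r\to0$ and then $\delta\to0$. Only the inner part contributes if $p=p_\theta$, and only the outer part if $p>p_\theta$. In both cases the limit is $\cT k$.

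The same splitting applies to $S\mu_F$. Indeed, the function $\mu_F(ry)/a(r)$ has mass $m(\delta r)/m(r)\to\delta^{N-\alpha}$ in $B(0,\delta)$. By \eqref{eq:muF} it converges uniformly on $\{|y|\ge\delta\}$ to $\frac{N-\alpha}{Nb_N}|y|^{-\alpha}$, which is the density of $\mu_0$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Define
$$\kappa_*:=\sup\{\kappa\ge0\ :\ k\ge\kappa k_0+\cT k\mbox{ for some profile }k\}.$$
This number depends only on $N$, $\theta$, and $p$. Once (i) and (ii) are proved, Theorem~\ref{thm:2} shows that $0<\kappa_*<\infty$.

(i) Take $\kappa'>\kappa$ and a profile $k'$ with $k'\ge\kappa'k_0+\cT k'$. Set $k:=k'+\eta\rho^{-\alpha}$ with $0<\eta<1$. Then $k^p\le(k')^p+O(\eta)\rho^{-\alpha p}$, and so $\cT k\le\cT k'+O(\eta)k_0$. For $p>p_\theta$ we have used that $\rho^\alpha k_0$ is bounded below by a positive constant. Thus we can fix $\eta$ so small that
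\begin{equation}\label{eq:strict}
k\ge\kappa k_0+\cT k+\eta\rho^{-\alpha}.
\end{equation}
By Lemma~\ref{lem:prof} there is $R_1>0$ such that $S\mu\le a(\rho)(\kappa\rho^\alpha k_0+\eta/2)+R_1$ in $Q_1$. Set $w:=a(\rho)\rho^\alpha k+R_1+1$, so that $w\sim k$. By Lemma~\ref{lem:prof} again, there are $r_0\in(0,1)$ and $T\in(0,r_0^\theta)$ such that
$$\cG F(w)\le a(\rho)(\rho^\alpha\cT k+\eta/2)\ \mbox{ if }\rho<r_0,\qquad \cG F(w)\le1\ \mbox{ if }|x|\ge r_0,\ t<T .$$
By \eqref{eq:strict}, $w$ is a supersolution in $Q_T$. It satisfies \eqref{eq:U}, since $a(\rho)\le1+\rho^{-N}$. Hence $\mu$ is admissible.

(ii) Let $u$ be a solution in $Q_T$ with $T\le1$, and let $\mu\ge\tilde\mu:=\kappa\mu_F\chi_{B(0,r_0)}$ with $\kappa>0$. We show that $\kappa\le\kappa_*$. Define
$$w_1:=S\tilde\mu,\quad w_{j+1}:=S\tilde\mu+\cG F(w_j),\qquad k_1:=\kappa k_0,\quad k_{j+1}:=\kappa k_0+\cT k_j .$$
Then $w_j\le u$ a.e.\ in $Q_T$, and $k_j$ is nondecreasing in $j$. Since $\kappa\mu_F-\tilde\mu$ is bounded, Lemma~\ref{lem:prof} gives $w_j\sim k_j$. Set
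$$y(r):=\frac1{m(r)}\iint_{\{\rho<r\}}F(u).$$
This is finite for $r^\theta<T$, because $u$ is finite a.e. By \eqref{eq:mass}, $\liminf_{r\to0}y(r)\ge\frac{p-1}N\cJ(k_j)$ for every $j$.

We claim that this lower limit is finite. Otherwise $Y:=\inf_{0<r<r_1}y(r)$ tends to infinity as $r_1\to0$. For a.a.\ $(x,t)$ with $|x|<\sigma:=t^{1/\theta}<r_1$,
$$u(x,t)\ge c\sigma^{-N}\iint_{\{\rho<\sigma/2\}}F(u)\ge cYa(\sigma).$$
For small $r_1$ and all $r<r_1$, Potter's bound and \eqref{eq:id} give
$$m(r)y(r)\ge c'Y^{\frac{p+1}2}\int_0^r\sigma^{N+\theta-1}F(a(\sigma))\,d\sigma\ge c''Y^{\frac{p+1}2}m(r),$$
where $c',c''>0$ depend only on $N$, $\theta$, and $p$. Thus $Y\ge c''Y^{(p+1)/2}$, which bounds $Y$. This contradiction proves the claim, and so $\sup_j\cJ(k_j)<\infty$.

By monotone convergence, $U:=\lim_jk_j$ satisfies $U=\kappa k_0+\cT U$ and $\cJ(U)<\infty$. If $p=p_\theta$, then $U$ is a multiple of $\Gamma$. It is therefore a profile, and $\kappa\le\kappa_*$.

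If $p>p_\theta$, then $U$ is homogeneous and finite a.e. For $\sigma\in(0,1)$ let
$$\phi(\xi):=(\xi^{1-p}+\sigma^{1-p}-1)^{-\frac1{p-1}} .$$
This function is bounded, $\phi(1)=\sigma$, and $\phi'(\xi)=(\phi(\xi)/\xi)^p$ is positive and decreasing. Apply Lemma~\ref{lem:BC} with $h=\kappa k_0$ and $f=(p-p_\theta)U^p$. The profile $k:=h\phi(U/h)$ then satisfies $k\ge\sigma\kappa k_0+\cT k$. Letting $\sigma\to1$ gives $\kappa\le\kappa_*$.

It remains to compute $\kappa_*$ for $p=p_\theta$. Set $D:=(\theta/N)^2\int\Gamma(x,1)^{p}dx$, so that $\cT(\xi\Gamma)=D\xi^p\Gamma$. If $k\ge\kappa\Gamma+\cT k=:\xi\Gamma$, then $\xi\ge\kappa+D\xi^p$ because $\cT$ is monotone. Conversely, this inequality shows that $k=\xi\Gamma$ may be used in the definition of $\kappa_*$. Therefore
$$\kappa_*=\max_{\xi\ge0}(\xi-D\xi^p)=\frac\theta{N+\theta}(pD)^{-\frac N\theta},$$
which is \eqref{eq:kappa}.
\end{proof}

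\begin{remark}\label{rem:old}
Let $F\ge0$ be locally Lipschitz and satisfy \eqref{eq:plog}, but not necessarily (M). It lies between $\inf_{s\ge\tau}F(s)$ and $\max_{s\le\tau}F(s)$, and these two functions satisfy both (M) and \eqref{eq:plog}. For either of them, $H(\infty)<\infty$ exactly in case (i) of Section~1.1, and otherwise \eqref{eq:muF} is comparable to \eqref{eq:old} near the origin. Our supersolutions are bounded away from $t=0$. So Theorem~\ref{thm:2}, with Lemmas~\ref{lem:super} and~\ref{lem:ul}, gives \cite[Theorem~1.1]{FHIL}.

Suppose moreover that $F(\tau)/(\tau^p(\log\tau)^q)\to1$. In the same way, Theorem~\ref{thm:3} identifies the threshold coefficient of \eqref{eq:old}. For $p=p_\theta$, evaluating \eqref{eq:muF} as $x\to0$ shows that it equals
$$\frac{\kappa_*}{\theta b_N}\quad\mbox{if }q=-1,\qquad\qquad \frac{\kappa_*}{\theta b_N}\,(q+1)^{1+\frac N\theta}N^{-\frac{N(q+1)}\theta}\quad\mbox{if }q>-1,$$
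with $\kappa_*$ as in \eqref{eq:kappa}. The case $q=0$ agrees with \cite[Theorem~1.3]{H}.
\end{remark}

\end{document}
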